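\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Szemeredi}{Szemer\'{e}di}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\tr}{Tr}

\title{A Short Proof of Regularity for Cut Pseudorandom Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodwin and Vempala proved that cut pseudorandom graphs satisfy sparse weak and \Szemeredi{} regularity lemmas.
We give a short, self-contained proof of their theorem, with the same bounds and with explicit constants.

The \Szemeredi{} partition comes from a loop that repeatedly adds a fixed multiple of a witness of irregularity.
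We measure the progress of this loop against a nearby matrix of small norm, which appears only in the analysis.
When the witnesses are found by the algorithm of Alon and Naor, the same loop runs in polynomial time.
\end{abstract}

\section{Introduction}

A \emph{regularity lemma} approximates a graph by one that has constant density between the parts of a small vertex partition.
The lemma of \Szemeredi{} \cite{Sze78} and the weak lemma of Frieze and Kannan \cite{FK99} both allow error $\eps n^2$ on an $n$-node graph, which is too much when the graph is sparse.
Error proportional to the number of edges requires an additional hypothesis.
Hypotheses that have been used include upper regularity \cite{Koh97}, $L^p$ upper regularity \cite{BCCZ19}, core density \cite{KV09}, and low threshold rank \cite{OT15}.

Bodwin and Vempala \cite{BV22} introduced \emph{cut pseudorandomness} as a common generalization, and their main theorem gives both kinds of regularity lemma under this hypothesis.
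This paper reproves that theorem in two steps:
\begin{itemize}
\item A cut pseudorandom graph is close in cut norm to a matrix $K$ of small norm (Lemma \ref{lem:ref}).
\item Whenever an approximation of the graph fails to be regular, a fixed step in the direction of the failure moves it closer to $K$. There is room for only a few such steps (Lemma \ref{lem:steps}).
\end{itemize}
The complete proof is in Sections \ref{sec:decomp} and \ref{sec:reg}, and it uses no outside results.

\subsection{Cut Decompositions}

Let $G=(V,E)$ be an undirected graph with $n$ nodes, at least one edge, positive edge weights $w$, and positive node weights $\vol$.
Its \emph{fully-weighted adjacency matrix} $A^*_G$ has entry $w^*(u,v):=w(u,v)\vol(u)\vol(v)$ at each edge and $0$ elsewhere.
The total of $w^*$ over the edges is $w^*(E)$.
A \emph{rectangle} is the $0/1$ indicator matrix of a set $S\times T$, whose \emph{sides} are $S,T\subseteq V$.
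A \emph{cut matrix} is a scalar multiple of a rectangle, and a \emph{signed rectangle} is a rectangle or its negative.

Fix a diagonal positive definite matrix $D$, and set
$$\ip{X}{Y}_D:=\sum_{u,v}D_{uu}D_{vv}X_{uv}Y_{uv},\qquad M:=D^{-1}A^*_GD^{-1},\qquad M_0:=0.$$
Round $k$ of the \emph{cut decomposition} picks a nonzero rectangle $R_k$ that maximizes $|\ip{M-M_{k-1}}{R}_D|/\|R\|_D$, with ties broken arbitrarily.
It then lets $M_k$ be the orthogonal projection of $M$ onto the span of $R_1,\dots,R_k$.
The \emph{projection values} are $\phi_k:=\|M_k-M_{k-1}\|_D$; they vanish once $M$ has been reached.

\begin{definition}[Cut Pseudorandomness \cite{BV22}] \label{def:pr}
We call $G$ \emph{$(r,C)$ cut pseudorandom} with respect to $D$ if
$$\left(\phi_1^2+\dots+\phi_r^2\right)^{1/2}\le C\cdot\frac{w^*(E)}{\tr D}.$$
In \cite{BV22}, ``$r$ cut pseudorandom'' means that this holds with $C=O(1)$.
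\end{definition}

\subsection{Regularity for Cut Pseudorandom Graphs}

Write $A(S,T)$ for the sum of the entries of $A$ on $S\times T$.
The \emph{blocks} of a partition $\Pi$ of $V$ are the sets $V_1\times V_2$ with $V_1,V_2\in\Pi$.
The \emph{cut norm} and the \emph{partition norm} are
$$\|A\|_\square:=\max_{S,T\subseteq V}|A(S,T)|,\qquad \|A\|_\Pi:=\sum_{V_1,V_2\in\Pi}\ \max_{S\subseteq V_1,\,T\subseteq V_2}|A(S,T)|.$$
A \emph{$\Pi$-step matrix} is constant on each block.
A \emph{$\Pi$-step graph} is a node- and edge-weighted graph on $V$ whose matrix of edge weights is a $\Pi$-step matrix.
As in \cite{BV22}, that matrix may be signed and asymmetric; Section \ref{sec:avg} removes this allowance.
Let $\tower(1):=2$ and $\tower(k+1):=2^{\tower(k)}$.

\begin{theorem}[Sparse Regularity Lemmas; cf.\ \cite{BV22}, Theorem 4] \label{thm:main}
Let $G$ be $(r,C)$ cut pseudorandom, and let $s$ be a positive integer.
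\begin{itemize}
\item[(a)] If $r\ge s$, there are a partition $\Pi$ with at most $4^{s-1}$ parts and a $\Pi$-step graph $H$ such that
$$\|A^*_G-A^*_H\|_\square\le \frac{C}{\sqrt s}\,w^*(E).$$
The edge weights of $H$ form a sum of fewer than $s$ cut matrices.
\item[(b)] If $r\ge\tower(s+2)$, there are a partition $\Pi$ with at most $\tower(s+1)$ parts and a $\Pi$-step graph $H$ such that
$$\|A^*_G-A^*_H\|_\Pi\le \frac{2C}{\sqrt s}\,w^*(E).$$
\end{itemize}
\end{theorem}

Taking $C=O(1)$ and $s=\Theta(\eps^{-2})$ gives the statements of \cite{BV22}, with error $O(\eps w^*(E))$.
For example, $s=\min\{r,\lceil\eps^{-2}/2\rceil\}$ in (a) gives at most $2^{\eps^{-2}}$ parts when $r=\Theta(\eps^{-2})$.
Likewise $s=\lfloor\eps^{-2}\rfloor-2$ in (b) gives at most $\tower(\eps^{-2})$ parts when $r=\tower(\eps^{-2})$.
(When $\eps$ is bounded below by a constant, the empty graph $H$ suffices.)
The order of the tower height is optimal already for dense graphs \cite{FL17}.

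\paragraph{What is simpler.}
The proof of (b) in \cite{BV22} works with two partial sums of the decomposition.
An early one defines the partition, and a much later one is close to $G$ in cut norm.
A separate lemma bounds the partition norm of their difference by projection values.
The two indices are then coordinated by choosing a growth function, iterating it, and applying the pigeonhole principle to the resulting scales.
We keep only the cut norm estimate, which we reprove in a few lines as Lemma \ref{lem:ref} and apply at a single scale.
The rest is replaced by the expansion of one square.

\paragraph{Earlier work.}
Our loop is the one used by Sk\'orski \cite{Sko17}, in the boosting style of Trevisan, Tulsiani, and Vadhan \cite{TTV09}.
Its potential argument goes back to the perceptron bound \cite{Nov62}, and it can be read as subgradient descent \cite{Tre19,IV26}.
Other short proofs of \Szemeredi{}'s lemma are given by Bodwin and Le \cite{BL25} and by Carenini and Franchi \cite{CF26}.
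These proofs of regularity do not give Theorem \ref{thm:main}, because their potentials are bounded using the norm of the input itself.
On an unweighted graph, $\eps^{-2}$ rounds then guarantee error of order $\eps n\sqrt{|E|}$, whereas we need $\eps|E|$.

The change we make is to take the steps dictated by $G$ while measuring the distance to $K$.
Bounded stand-ins for sparse objects are familiar from dense model theorems \cite{RTTV08}, and Oveis Gharan and Trevisan \cite{OT15} prove weak regularity by decomposing such a stand-in.
Here the stand-in is never decomposed or computed.

\subsection{Graph Classes and Algorithms}

Two further claims accompany the main theorem in \cite{BV22}: three known graph classes are cut pseudorandom, and the partitions can be found in polynomial time.
Section \ref{sec:classes} gives brief proofs of the first.
For the second, \cite{BV22} computes the cut decomposition exactly by linear programming.
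The rounding step of that argument has a gap, described in Appendix \ref{app:lp}.
Our loop does not need the decomposition, and it gives the following result directly.

\begin{theorem}[Algorithmic Version] \label{thm:alg}
There is a deterministic algorithm that takes $s$ and rational $A^*_G,D,C$ satisfying the hypothesis of either part of Theorem \ref{thm:main}, and outputs $\Pi,H$ as in that part, with error larger by at most an absolute constant factor.
Its running time is polynomial in the input length, uniformly in $s$.
\end{theorem}

\section{Cut Decompositions} \label{sec:decomp}

\subsection{Normalization}

We rescale so that the node weights $d_u:=D_{uu}/\tr D$ sum to $1$.
Define
$$\ip{X}{Y}:=\sum_{u,v}d_ud_vX_{uv}Y_{uv},\qquad \|X\|^2:=\ip XX,\qquad F:=\frac{(\tr D)^2}{w^*(E)}M,\qquad F_k:=\frac{(\tr D)^2}{w^*(E)}M_k.$$
Every matrix with entries in $[-1,1]$ now has norm at most $1$.
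Rescaling changes neither the selection rule nor the projections, so $F_k$ is the projection of $F$ onto the span of $R_1,\dots,R_k$.
These spans are nested, so the increments $F_k-F_{k-1}$ are orthogonal.
Their norms are $\phi_k\tr D/w^*(E)$, and hence Definition \ref{def:pr} says exactly that
\begin{equation} \label{eq:hyp}
\|F_r\|^2=\sum_{k=1}^r\|F_k-F_{k-1}\|^2\le C^2.
\end{equation}

Let $|X|_\square$ be the maximum of $\ip XR$ over signed rectangles $R$.
Let $|X|_\Pi$ be the sum, over the blocks of $\Pi$, of the same maximum taken over signed rectangles inside the block.
Any matrix $B$ defines a graph $H$ with node weights $d_u$ and edge weights $w^*(E)B_{uv}$.
The $(u,v)$ entry of $A^*_G-A^*_H$ is then $w^*(E)\,d_ud_v(F-B)_{uv}$, so
$$\|A^*_G-A^*_H\|_\square=w^*(E)\,|F-B|_\square,\qquad \|A^*_G-A^*_H\|_\Pi=w^*(E)\,|F-B|_\Pi.$$
Our task is therefore to approximate $F$ by a step matrix $B$.

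\subsection{A Nearby Matrix of Small Norm}

The next lemma is the cut approximation lemma of \cite{BV22}, with the norm of the approximation recorded.

\begin{lemma} \label{lem:ref}
If $\|F_r\|\le C$, then some $K\in\{F_0,\dots,F_{r-1}\}$ satisfies $\|K\|\le C$ and $|F-K|_\square\le C/\sqrt r$.
\end{lemma}
\begin{proof}
By (\ref{eq:hyp}), some $j<r$ has $\|F_{j+1}-F_j\|\le C/\sqrt r$, and $K:=F_j$ has norm at most $C$.
Let $U:=R_{j+1}/\|R_{j+1}\|$.
Every rectangle $R$ has $\|R\|\le1$, so
$$|\ip{F-F_j}{R}|\ \le\ |\ip{F-F_j}{U}|\ =\ |\ip{F_{j+1}-F_j}{U}|\ \le\ C/\sqrt r.$$
The three steps use the selection rule, the orthogonality of $F-F_{j+1}$ to $U$, and Cauchy--Schwarz.
\end{proof}

\section{Sparse Regularity Lemmas} \label{sec:reg}

\subsection{Sparse Weak Regularity}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Since $\|F_s\|\le\|F_r\|\le C$, we may apply Lemma \ref{lem:ref} with $s$ in place of $r$ and take $B:=K$.
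This matrix is a combination of at most $s-1$ rectangles.
Their sides generate a partition $\Pi$ with at most $4^{s-1}$ parts, and $B$ is a $\Pi$-step matrix.
\end{proof}

\subsection{Sparse \Szemeredi{} Regularity}

\begin{lemma}[Step Bound] \label{lem:steps}
Let $\|F_r\|\le C$ and $\eta\ge C/\sqrt s$.
Starting from $B=0$, repeatedly update $B\gets B+\eta W$, where each $W$ is a sum of at most $\sqrt{r/s}$ signed rectangles with disjoint supports and satisfies $\ip{F-B}{W}>2\eta$ for the current $B$.
Then fewer than $s$ updates can be made.
\end{lemma}
\begin{proof}
Take $K$ from Lemma \ref{lem:ref}.
Summing over the rectangles of $W$ gives $\ip{F-K}{W}\le\sqrt{r/s}\cdot C/\sqrt r\le\eta$, and so $\ip{K-B}{W}>\eta$.
The entries of $W$ lie in $\{0,\pm1\}$, so $\|W\|\le1$.
Thus
$$\|K-B-\eta W\|^2=\|K-B\|^2-2\eta\ip{K-B}{W}+\eta^2\|W\|^2<\|K-B\|^2-\eta^2.$$
Initially $\|K-B\|^2\le C^2\le s\eta^2$, so $s$ updates would make it negative.
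\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Set $\eta:=C/\sqrt s$, $B:=0$, and $\Pi:=\{V\}$, and repeat the following round.
\begin{enumerate}
\item In each block of $\Pi$, choose a signed rectangle $R$ maximizing $\ip{F-B}{R}$.
Let $W$ be their sum, so that $\ip{F-B}{W}=|F-B|_\Pi$.
\item If $\ip{F-B}{W}\le2\eta$, stop.
Otherwise update $B\gets B+\eta W$, and refine $\Pi$ by the sides of the chosen rectangles.
\end{enumerate}
The refinement keeps $B$ a $\Pi$-step matrix, and on stopping we have $|F-B|_\Pi\le2C/\sqrt s$.
It remains to count parts and rounds.

An update splits each of the $p=|\Pi|$ parts by at most $2p$ sets, leaving at most $p4^p\le2^{4p}/4$ parts.
By induction, $4|\Pi|\le\tower(k+2)$ after $k$ updates.
Each of the first $s$ rounds therefore begins with at most $m:=\tower(s+1)/4$ parts, and its $W$ has at most $m^2$ rectangles.
Since $sm^4\le m^5\le2^{4m}=\tower(s+2)\le r$, we have $m^2\le\sqrt{r/s}$.
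By Lemma \ref{lem:steps}, the loop stops in one of these rounds.
\end{proof}

\subsection{A Remark on the Weights of $H$} \label{sec:avg}

Theorem \ref{thm:main} is now proved.
One can also make the edge weights of $H$ symmetric and nonnegative, while keeping $\Pi$ and at most doubling the error.
Let $X_\Pi$ be the matrix obtained by averaging $X$ over each block with weights $d_ud_v$, and use $F_\Pi$ in place of $B$.
For any rectangle $R$ we have $\ip{X_\Pi}{R}=\ip{X}{R_\Pi}$.
Here $R_\Pi$ is an outer product of two vectors in $[0,1]^V$, and so is a convex combination of rectangles.
If $R$ lies in one block, then so do these rectangles.
Averaging therefore increases neither $|\cdot|_\square$ nor $|\cdot|_\Pi$, and the claim follows from $F-F_\Pi=(F-B)-(F-B)_\Pi$.

\section{Graph Classes That Are Cut Pseudorandom} \label{sec:classes}

For completeness we recover the three examples of \cite{BV22}.
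By (\ref{eq:hyp}) we only need to bound $\|F_r\|$, and for this we use the projection identity $\|F_r\|^2=\ip{F}{F_r}$.

\subsection{$L^p$ Upper Regularity}

Take $D_{uu}=\vol(u)$.
In our normalization, the version of $L^p$ upper regularity in \cite{BV22} asks that $F_\Pi$ have $L^p$ norm at most $C$, under the probability weights $d_ud_v$, for every partition $\Pi$ with at most $m$ parts.
For $p\ge2$ this implies $\|F_\Pi\|\le C$.
If $4^r\le m$, then $F_r$ is a $\Pi$-step matrix for such a partition, and so
$$\|F_r\|^2=\ip{F}{F_r}=\ip{F_\Pi}{F_r}\le C\|F_r\|.$$
Hence $G$ is $(\lfloor\log_4m\rfloor,C)$ cut pseudorandom.

\subsection{Core Density and Low Threshold Rank}

Here $G$ has unit node weights.
Let $N:=D^{-1/2}A^*_GD^{-1/2}$.
The map $X\mapsto(\sqrt{d_ud_v}X_{uv})_{u,v}$ preserves rank, turns $\|\cdot\|$ into the Frobenius norm $\|\cdot\|_{\mathrm{Fr}}$, and sends $F$ to $(\tr D/w^*(E))N$.

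For core density, $D_{uu}$ is the weighted degree of $u$ plus the average weighted degree, and the hypothesis is $\|N\|_{\mathrm{Fr}}=O(1)$.
Since $\tr D\le4w^*(E)$, we get $\|F_r\|\le\|F\|\le4\|N\|_{\mathrm{Fr}}=O(1)$ for every $r$.

For threshold rank, $D_{uu}$ is the weighted degree of $u$, assumed positive.
The hypothesis is $t_\delta=O(1)$, where $t_\delta$ is the sum of $\lambda^2$ over the eigenvalues of $N$ with $|\lambda|>\delta$.\footnote{The condition is printed as $\lambda>\delta$ in \cite{BV22}. The proof there goes through singular values, and so needs the two-sided condition of \cite{OT15}.}
Let $P$ be the orthogonal projection onto the column space of the image of $F_r$, which has dimension at most $r$.
For an orthonormal eigenbasis $(x_i)$ of $N$ with eigenvalues $\lambda_i$, we have
$$\|PN\|_{\mathrm{Fr}}^2=\sum_i\lambda_i^2\|Px_i\|_2^2\le t_\delta+r\delta^2.$$
Since $\tr D\le2w^*(E)$, it follows that $\|F_r\|^2=\ip F{F_r}\le2\|PN\|_{\mathrm{Fr}}\|F_r\|$.
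Thus $\|F_r\|=O(1)$ for $r=O(\delta^{-2})$.

\section{Computing the Partitions}

Lemma \ref{lem:steps} does not require $W$ to be an optimal witness, so an approximate one will do.
We use the following standard subroutine, which has served a similar purpose in other sparse regularity algorithms \cite{ACHKRS10,KB16,JST21}.

\begin{theorem}[Alon and Naor \cite{AN06}] \label{thm:an}
There are an absolute constant $\rho>0$ and a deterministic polynomial-time algorithm that, given a rational matrix $A$, finds a set $S$ of rows and a set $T$ of columns with $|A(S,T)|\ge\rho\|A\|_\square$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
If $s>n^2$, output $B=F$ and the partition into singletons.
Otherwise set $\eta:=C/\lfloor\sqrt s\rfloor$, which lies between $C/\sqrt s$ and $2C/\sqrt s$.

For (b), run the loop of Section \ref{sec:reg}, finding the rectangles in step 1 by applying Theorem \ref{thm:an} to each block of the matrix $(d_ud_v(F-B)_{uv})_{u,v}$.
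With the appropriate signs, $\ip{F-B}{W}\ge\rho|F-B|_\Pi$.
The counts of parts and rounds are unchanged, and on stopping $|F-B|_\Pi\le2\eta/\rho$.

For (a), apply Theorem \ref{thm:an} to the whole matrix instead.
Now $W$ is a single signed rectangle with $\ip{F-B}{W}\ge\rho|F-B|_\square$.
Since $1\le\sqrt{r/s}$, Lemma \ref{lem:steps} allows fewer than $s$ updates.
So $B$ is a sum of fewer than $s$ cut matrices, $|\Pi|\le4^{s-1}$, and on stopping $|F-B|_\square\le2\eta/\rho$.

In both cases there are at most $s\le n^2$ rounds, each with at most $n^2$ calls to the subroutine.
Every entry of $B$ is $\eta$ times an integer of absolute value less than $s$, so all numbers have polynomial length.
\end{proof}

The constant $C$ need not be supplied.
Try $\eta=2^i/\lfloor\sqrt s\rfloor$ for $i=0,1,\dots$, abandoning any run that makes $s$ updates.
A run with $2^i\ge C$ is never abandoned, and $C\ge\|F_1\|\ge\sum_{u,v}d_ud_vF_{uv}\ge1$, so the first completed run has $\eta=O(C/\sqrt s)$.
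There are $O(1+\log s)$ runs, because a run with $\eta\ge1$ stops immediately.

\appendix

\section{On Computing the Cut Decomposition Exactly} \label{app:lp}

Nothing above depends on this appendix, which explains why we do not use the algorithm in Appendix A of \cite{BV22}.
Take unit node weights, and let both guessed set sizes equal $c$.
Up to an additive constant in the objective, the linear program there maximizes $\sum_{i,j}A_{ij}x_{ij}$ subject to
$$0\le x_{ij}\le\min\{a_i,b_j\},\qquad 0\le a_i,b_j\le 1/c,\qquad \sum_ia_i=\sum_jb_j=1,\qquad \sum_{i,j}x_{ij}=c.$$
The rounding claim asserts, for every real matrix $A$, that there are sets $S,T$ with $A(S,T)/\sqrt{|S||T|}$ at least the optimum.

Let $A$ be the $8\times8$ Sylvester--Hadamard matrix, which has $36$ entries equal to $+1$, and let $c=4$.
Set every $a_i$ and $b_j$ to $1/8$, set $x_{ij}=1/8$ on $32$ of the positive entries, and set $x_{ij}=0$ elsewhere.
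This point is feasible and has value $4$.
However, $A(S,T)/\sqrt{|S||T|}$ never exceeds the operator norm of $A$, which is $\sqrt8<4$.
The rounding argument assumes that $x_{ij}=\min\{a_i,b_j\}$ at an optimum, and the last constraint can prevent this.
The existence theorems of \cite{BV22} are unaffected, and Theorem \ref{thm:alg} establishes that their partitions can be found in polynomial time.

\end{document}
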